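# Decay and locking of breathing modes in long Josephson junctions with phase-shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the sine-Gordon equation with a phase-shift, which models $0-\pi-0$ and $0-\kappa$ Josephson junctions. Formal expansions predict that the breathing mode of such a junction is damped by radiation, and that a weak resonant drive does not switch the junction to a resistive state. We prove a sharp decay law, valid for all time, for small compactly supported perturbations. If the $n$th harmonic is the first to radiate, the amplitude is asymptotic to $(2(n-1)\Gamma t)^{-1/(2n-2)}$. We compute $\Gamma>0$ in closed form in the two cases studied previously. We show that $\Gamma>0$ for every other $n$, apart from isolated parameter values, and this disproves two conjectures of Ali, Susanto and Wattis. When the second harmonic radiates, we also prove that a weak localized resonant drive never switches the junction, and that the mode locks to a periodic oscillation. The proofs use a Bäcklund transformation to replace the exterior of the junction by an exact, dissipative boundary condition.

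**Key words.** radiative damping, breathing mode, fractional fluxon, Fermi golden rule, transparent boundary condition

**AMS subject classifications.** 35L71, 35B40, 37K35, 78A40

## 1. Introduction

The phase difference across a long Josephson junction obeys a sine-Gordon equation. When a phase-shift is built into the junction [2], the ground state acquires a localized breathing mode [3, 4], whose frequency has been measured by microwave spectroscopy [5]. It is natural to ask how fast this mode decays, and what becomes of it under a resonant drive.

Ali, Susanto and Wattis [1] studied both questions by formal multiple scale expansions and simulations, as Oxtoby and Barashenkov [6] had done for the $\phi^4$ kink. They predicted the decay rates $t^{-1/4}$ and $t^{-1/2}$ and a bounded driven response, and conjectured the rates for lower frequencies. Their expansions do not control the emitted radiation. Our aim is to prove such statements for all time.

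We study
$$\phi_{xx}-\phi_{tt}=\sin(\phi+\theta(x))+hf(x)\cos\Omega t,\qquad x\in\mathbb R,\ t>0. \tag{1.1}$$
Here $\theta$ is piecewise constant with finitely many jumps, and $f\in L^2$ is real with compact support. The $0-\pi-0$ junction has $\theta=\pi$ for $|x|<a<\pi/4$ and $\theta=0$ elsewhere. The $0-\kappa$ junction has $\theta=0$ for $x<0$ and $\theta=-\kappa$ for $x>0$, with $0<\kappa<2\pi$.

Let $\Phi_0$ be a static solution of the undriven equation such that $\Phi_0+\theta$ tends to multiples of $2\pi$ at $\pm\infty$. Put $H=-\partial_x^2+\cos(\Phi_0+\theta)$. We assume:

**(H)** $H$ has exactly one eigenvalue $\omega^2$, with $0<\omega<1$ and $1/\omega\notin\mathbb N$, and $Hy=y$ has no nonzero bounded solution.

Both junctions satisfy (H) whenever $1/\omega\notin\mathbb N$. We denote the eigenfunction by $\psi$, with $\psi(0)=1$, and put $\Lambda=\sqrt{1-\omega^2}$. Let $n$ be the least integer with $n\omega>1$. If $\sin(\Phi_0+\theta)\equiv0$, even harmonics are absent and $n$ is the least odd such integer. We write $k=\sqrt{n^2\omega^2-1}$.

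The initial perturbation $(\phi-\Phi_0,\phi_t)|_{t=0}=(\eta_0,\eta_1)\in H^2\times H^1$ has compact support. The solution is then global and $C^1$. The initial amplitude of the mode is
$$b_0=\frac{1}{2\|\psi\|_2^2}\int\psi\,(\eta_0-i\eta_1/\omega)\,dx. \tag{1.2}$$
We fix any $R$ such that $(-R,R)$ contains the jumps of $\theta$ and the supports of $f,\eta_0,\eta_1$, and such that outside it $\Phi_0+\theta$ differs from its limits by less than $\pi$. Constants may depend on $R$. We write $\langle t\rangle=1+t$.

For $h=0$ we show that $\phi\approx\Phi_0+2\,\mathrm{Re}\,z(t)\,\psi$ on $(-R,R)$, where
$$|z(t)|\approx\big(|b_0|^{2-2n}+2(n-1)\Gamma t\big)^{-1/(2n-2)} \tag{1.3}$$
with a small relative error for all $t\ge0$ (Theorem 3.1). The hypothesis $\Gamma>0$ is verified for both junctions in Propositions 5.1 and 6.1. For $n=2$ and $\Omega$ near $\omega$, we show that $\phi-\Phi_0$ remains $O(h^{1/3})$ on $(-R,R)$ and converges to a periodic state (Theorem 4.1). The drive in [1] is uniform, $f\equiv1$, and that case is not covered by our driven result.

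The damping mechanism goes back to Sigal [7] and Soffer and Weinstein [8]. In three dimensions the exponent in (1.3) is known from the work of Lei, Liu and Yang [9]. In one dimension, virial methods give local convergence without a pointwise rate [10, 11, 12]. Delort and Masmoudi [13] obtain rates for $\phi^4$ data of size $\varepsilon$ up to times of almost $\varepsilon^{-4}$. Rates for all time have required the cubic term to be absent at spatial infinity [14, 15]. The closest result is that of Chen, Diebou, Kairzhan and Pusateri [15]. They treat $n=2$ with a quartic far-field nonlinearity, also prove scattering, and describe the cubic problem as open. Equation (1.1) has a cubic far field. To our knowledge, (1.3) is the first sharp law valid for all time for such an equation on the line, and Theorem 4.1 is the first result of its kind under persistent resonant forcing.

We use the fact that (1.1) is integrable outside $(-R,R)$. Exact boundary conditions derived from a Lax pair are due to Fokas [16], and Zheng [17] used them in sine-Gordon computations. Their long-time behavior has been studied for the nonlinear Schrödinger equation, perturbatively for periodic data [18] and rigorously for rapidly decaying data in the defocusing case [19]. Our contribution is a dissipative form of the boundary condition that tolerates slowly decaying and non-decaying boundary values.

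Section 2 derives this boundary condition. Sections 3 and 4 treat the free and the driven mode. Sections 5 and 6 compute the damping in the two junctions, and Section 7 concludes. A linear estimate is proved in the appendix.

## 2. Reduction to a junction of finite length

### 2.1. The exact boundary condition

For $x\ge R$ let $u=\phi+\theta$, shifted by a multiple of $2\pi$ so that its ground state value $u_0$ tends to zero. The left side is treated in the same way after $x\to-x$. An index $\pm$ distinguishes the two sides when necessary.

Put $\partial_1=\partial_x+\partial_t$, $\partial_2=\partial_x-\partial_t$ and $p=\partial_1u$, so that $\partial_2p=\sin u$. The classical Bäcklund transformation, or Lax pair [20], with parameter $\zeta$ has the Riccati form
$$\partial_1q=g_1:=\frac{q+p/2}{\zeta}+\frac{\zeta pq^2}{2},\qquad \partial_2q=g_2:=\zeta q\cos u-\frac{1-\zeta^2q^2}{2}\sin u. \tag{2.1}$$
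If only the second equation is imposed, differentiation gives
$$\partial_2\big(q|_{\zeta=0}+p/2\big)=0,\qquad \partial_2(\partial_1q-g_1)=(\partial_qg_2)(\partial_1q-g_1). \tag{2.2}$$
Let $S=\sin(u_0/2)$ and $C=\cos(u_0/2)>0$. Since $u_0'=-2S$, the function $q_0=S/(1+\zeta C)$ solves both equations (2.1) for $u=u_0$.

Define $q$ by integrating $\partial_2q=g_2$ along the lines $x+t=\text{const}$, starting from $q_0$ at $t=0$. On a bounded region this gives a holomorphic function of small $\zeta$. Both brackets in (2.2) vanish at $t=0$, hence identically. With $y=q|_{\zeta=0}$ we obtain
$$u_x+u_t=-2y,\qquad q_t=\mathcal T:=\frac{q-y}{2\zeta}-\frac\zeta2\,(q\cos u+yq^2)+\frac{1-\zeta^2q^2}{4}\sin u. \tag{2.3}$$
At $x=R$ this is a closed boundary condition.

Write $s=(\zeta^{-1}-\zeta)/2$ and $c=(\zeta^{-1}+\zeta)/2$. Treating $u,y,q$ as independent, we have $\partial_q\mathcal T=s+B$ and $\frac12\partial_q^2\mathcal T=M$, where
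$$B=\tfrac{\zeta}{2}(1-\cos u-2yq-\zeta q\sin u),\qquad M=-\tfrac\zeta4(2y+\zeta\sin u).$$
Equations (2.1) also give the conservation law
$$\partial_xB=\tfrac\zeta2\,\partial_t(\cos u-1-2yq+\zeta q\sin u). \tag{2.4}$$
At the ground state $B=0$, and the linearization of $\mathcal T$ in the direction $(\eta,d)$ is
$$sd-\alpha\,d(0)+\gamma\eta,\qquad \alpha=\frac{c+C}{(1+\zeta C)^2},\quad \gamma=\frac{\zeta(c+C)-S^2}{2(1+\zeta C)^2}. \tag{2.5}$$

We pose (2.3) on the disc $\mathbb D=\{|\zeta-1|<\sqrt2\}$. Its boundary is invariant under $\zeta\mapsto-1/\zeta$, a map that preserves $s$ and reverses $c$. On $\partial\mathbb D$,
$$|s|=1,\qquad \mathrm{Re}\,s=-|c|^2/2. \tag{2.6}$$
Thus (2.3) is dissipative on $\partial\mathbb D$ except at the thresholds $\zeta=\pm i$.

Let $\mathcal A$ be the Banach algebra of functions holomorphic in $\mathbb D$ and continuous on $\overline{\mathbb D}$ for which
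$$\|d\|=\sup_{\partial\mathbb D}|d|+\sup_{\partial\mathbb D}\frac{|d(\zeta)-d(-1/\zeta)|}{|c(\zeta)|}<\infty. \tag{2.7}$$
We call $d$ real if $d(\bar\zeta)=\overline{d(\zeta)}$. The map $q\mapsto(q-q(0))/\zeta$ is bounded on $\mathcal A$, and also on the algebra of a small disc about $0$. So, given $u(R,t)$, (2.3) is an analytic ordinary differential equation in either algebra. By uniqueness in the small disc, its solution in $\mathcal A$ continues $q(R,t,\cdot)$, and it exists as long as its norm stays bounded.

Put $\eta=\phi-\Phi_0$ on $(-R,R)$, and $d^\pm=q^\pm-q_0^\pm$ at $x=\pm R$. Let $\ell_\pm=(1\pm x/R)/2$ and $v=\phi_t+2\sum\ell_\pm d^\pm(0)$. Then $v\pm\eta_x=0$ at $x=\pm R$, and
$$\begin{aligned}\eta_t&=v-2\textstyle\sum\ell_\pm d^\pm(0),\qquad d^\pm_t=\mathcal T^\pm,\\ v_t&=\eta_{xx}-\sin(\Phi_0+\theta+\eta)+\sin(\Phi_0+\theta)-hf\cos\Omega t+2\textstyle\sum\ell_\pm\mathcal T^\pm|_{\zeta=0}.\end{aligned}$$
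For $Y=(\eta,v,d^+,d^-)$ in $X=H^1(-R,R)\times L^2(-R,R)\times\mathcal A^2$ we write this as
$$\dot Y=AY+N(Y)+hF\cos\Omega t,\qquad Y(0)=(\eta_0,\eta_1,0,0). \tag{2.8}$$
Here $A$ is the linear part, $N(Y)=O(\|Y\|^2)$ is analytic on $X$, and $F=(0,-f,0,0)$.

### 2.2. Decay of the remainder

Let $\Theta=(1+\zeta^2)^4$ and
$$\rho(Y)=\|\eta\|_{H^1}+\|v\|_{L^2}+\|\Theta d^+\|+\|\Theta d^-\|.$$
This quantity controls $d^\pm$ and their derivatives on compact subsets of $\mathbb D$, but not at the thresholds.

For $\sigma=(\sigma_+,\sigma_-)$ near $(1,1)$, let $A_\sigma$ be $A$ with its last two rows multiplied by $\sigma_\pm$. Let $X'$ be $X$ with $\mathcal A$ replaced by the disc algebra of a slightly larger disc $\mathbb D'$. The following lemma is proved in the appendix.

**Lemma 2.1.** *Assume (H). The operator $A_\sigma$ has two simple eigenvalues near $\pm i\omega$. Their spectral projection $P_\sigma$ sees $d^\pm$ only through values at finitely many points in a fixed compact subset of $\mathbb D$. Uniformly in $\sigma$,*
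$$\|e^{tA_\sigma}(1-P_\sigma)Y\|\lesssim\|Y\|,\qquad \rho\big(e^{tA_\sigma}(1-P_\sigma)Y\big)\lesssim\langle t\rangle^{-3/2}\|Y\|.$$
*For $A$ itself the eigenvalues are $\pm i\omega$, and $PY=b(Y)\mathbf e+c.c.$ for real $Y$. The eigenvector $\mathbf e\in X'$ has first component $\psi$, and $b(\eta_0,\eta_1,0,0)$ is given by (1.2). For real $\nu$ bounded away from $\pm1$ and $\pm\omega$, the resolvent $(i\nu-A)^{-1}$ is uniformly bounded on $X'$. The same holds on $\ker b$ for $\nu$ near $\omega$.*

The terms $Bd$ and $Md^2$ are not controlled by $\rho$. We remove them by a fractional linear change of $d$.

**Lemma 2.2.** *For every $C_0$ there is $\varepsilon_1>0$ with the following property. Let $V=(\eta,v,d^+,d^-)$ solve, on $[0,T]$,*
$$\dot V=A_\sigma V+\big(0,0,(Bd+Md^2)^\pm\big)+J,\qquad P_\sigma V=0. \tag{2.9}$$
*On each side let $B,M,K$ be $\mathcal A$-valued functions of $t$ that vanish at $\zeta=0$, with*
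$$\dot K+(\sigma s+B)K+M=E_1+\Theta E_2 .$$
*Suppose that $\|M\|,\|K\|,\|E_2\|\le C_0$, that $\|V\|,\|\int_0^tB\|\le\varepsilon_1$, and that $\|J\|+\|E_1\|\|d\|^2\le\varepsilon_1\rho(V)+J_0(t)$. Then*
$$\rho(V(t))\lesssim\langle t\rangle^{-3/2}\|V(0)\|+\int_0^t\langle t-\tau\rangle^{-3/2}J_0(\tau)\,d\tau,\qquad \|V(t)\|\lesssim\|V(0)\|+\int_0^tJ_0 .$$

*Proof.* Put $g=\int_0^tB$, and form $\tilde V$ by replacing $d$ with $\tilde d=e^{-g}d/(1-Kd)$. Then
$$\tilde d(0)=d(0),\qquad \|\tilde V-V\|\lesssim\varepsilon_1\|V\|,\qquad \rho(\tilde V-V)\lesssim\varepsilon_1\rho(V).$$
In particular $\|P_\sigma\tilde V\|\lesssim\varepsilon_1\rho(V)$. Differentiation gives
$$\tilde d_t=\sigma s\tilde d+\frac{e^{-g}}{(1-Kd)^2}\Big[\sigma\big(\gamma\eta-\alpha d(0)\big)+J^\pm+(E_1+\Theta E_2)d^2\Big].$$
The prefactor is $1+\zeta\,O(\varepsilon_1)$, so the pole of $\alpha$ at $0$ produces no singular error. Moreover $\|\Theta E_2d^2\|\lesssim\varepsilon_1\rho(V)$. The first two rows of (2.9) involve $d$ only through $d(0)$ and $\partial_\zeta d(0)$. Hence
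$$\partial_t\tilde V=A_\sigma\tilde V+O(\varepsilon_1\rho(V)+J_0).$$
Apply Lemma 2.1 in Duhamel's formula for $(1-P_\sigma)\tilde V$. Since $\langle t\rangle^{-3/2}*\langle t\rangle^{-3/2}\lesssim\langle t\rangle^{-3/2}$, a Neumann series absorbs the term $\varepsilon_1\rho$ and gives the first bound. That bound controls $\int\rho$, which gives the second. $\square$

## 3. Freely oscillating breathing mode

In this section $h=0$.

### 3.1. Expansion to all orders

As with the refined profiles of [11], we look for a real formal series and an amplitude equation,
$$W=z\mathbf e+\bar z\bar{\mathbf e}+\sum_{j+l\ge2}W_{jl}z^j\bar z^l,\qquad \dot z=G(z)=(i\omega+m_1|z|^2+m_2|z|^4+\dots)z. \tag{3.1}$$
They should satisfy $DW=AW+N(W)$, where $D=G\partial_z+\bar G\partial_{\bar z}$.

At order $z^j\bar z^l$ we must invert $i\nu-A$ with $\nu=(j-l)\omega$. By (H) and Lemma 2.1 this is possible in $X'$ unless $j-l=\pm1$. For $j=l+1$, the solvability condition determines $m_l$, and we take $b(W_{jl})=0$. The case $l=j+1$ is its conjugate. If $\sin(\Phi_0+\theta)\equiv0$, all terms of even order vanish.

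We need two cancellations, which are found by continuing the series to all $x$. Let $U$ and $Q$ be the series for $u$ and $q$, including the static terms. Extend them to $x>R$ by solving $U_{xx}=D^2U+\sin U$ and $(\partial_x-D)Q=g_2$ order by order. The identities (2.2) hold with $D$ in place of $\partial_t$. Therefore (2.3) and (2.4) hold at every $x\ge R$.

By (2.5), the second equation of (2.3) at order $z^j\bar z^l$ is
$$(i\nu-s)Q_{jl}+\alpha Q_{jl}(0)-\gamma U_{jl}=G_{jl}.$$
Here $G_{jl}$ is a polynomial, without constant term, in the coefficients of orders $1,\dots,j+l-1$, and its own coefficients are bounded in $x$. Evaluate this equation at the root of $s(\zeta)=i\nu$ in $\mathbb D$, and use the first equation of (2.3). We get $\|Q_{jl}\|\lesssim|U_{jl}|+\|G_{jl}\|$ and
$$U_{jl}'+\Big(c-\frac{S^2}{c+C}\Big)U_{jl}=\text{terms of lower order}.$$
In this equation $c=\sqrt{1-\nu^2}$ if $|\nu|<1$, and $c=\pm i\sqrt{\nu^2-1}$ if $\pm\nu>1$.

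Since $S$ decays exponentially, induction shows that all coefficients and their $x$-derivatives grow at most polynomially. Those of order less than $n$ decay exponentially. So do those of order $n$, except for
$$U_{n0}=(A_\pm+o(1))\,e^{-ik|x|},\qquad x\to\pm\infty, \tag{3.2}$$
and its conjugate.

Regard $U$ now as the series for $\phi$ on the whole line. Its energy $\mathcal E_L$ in $(-L,L)$ satisfies $D\mathcal E_L=[U_x\,DU]_{-L}^{L}$. As $L\to\infty$, the coefficient of $|z|^2$ in $\mathcal E_L$ tends to $2\omega^2\|\psi\|_2^2$. On the right, every product that contains a factor of order less than $n$ tends to zero. So the coefficient of $|z|^{2j}$ on the right tends to zero for $j<n$, and to $-2n\omega k(|A_+|^2+|A_-|^2)$ for $j=n$. Comparing these coefficients successively, we find
$$\mathrm{Re}\,m_j=0\quad(j<n-1),\qquad -\mathrm{Re}\,m_{n-1}=\Gamma:=\frac{nk\,(|A_+|^2+|A_-|^2)}{2\omega\|\psi\|_2^2}. \tag{3.3}$$

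The second cancellation concerns $B$. By (3.3), no series in the range of $D$ contains $|z|^{2j}$ with $j<n$. By (2.4), the coefficients $B_{jj}$ with $j<n$ are therefore independent of $x$. Since $B$ is at least quadratic in $(u,y,q)$, each term of such a $B_{jj}$ has a factor of order less than $n$, and so tends to zero as $x\to\infty$. Thus $B_{jj}=0$ for $j<n$.

Every monomial $z^j\bar z^l$ with $j\ne l$ is in the range of $D$ up to higher order. Hence there is a polynomial $g(z,\bar z)=O(|z|)$, with coefficients holomorphic in $\mathbb D'$, such that at $x=\pm R$
$$B(W(z))=Dg+O(|z|^{2n}). \tag{3.4}$$

### 3.2. The decay law

Assume $\Gamma>0$ and let $\varepsilon=\|(\eta_0,\eta_1)\|_{H^1\times L^2}$. Truncate $W$ and $G$ below degree $3n$. By the implicit function theorem, write $Y=W(z)+V$ with $PV=0$. Then $z(0)=b_0+O(\varepsilon^2)$.

Put $r=\dot z-G(z)$ and $\rho=\rho(V)$. Since $\mathcal T$ is quadratic in $q$, the remainder $V$ satisfies (2.9) with $\sigma=(1,1)$, with $B$ and $M$ evaluated at $W(z)$, and with
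$$\|J\|\lesssim(|z|+\|V\|)\rho+|z|^{3n}+|r|.$$
Apply $P$ to the equation for $V$. Both $P$ and the nonlinearity act through point values of $d$, and the values seen by $P$ are $O(\rho)$. Hence
$$|r|\lesssim(|z|+\rho)\rho+|z|^{3n}. \tag{3.5}$$

Next we choose $K$. Modulo $\Theta$, a holomorphic function reduces to its $3$-jets at $\pm i$. On these jets multiplication by $i\nu+s$ is invertible for every $\nu\in\omega\mathbb Z$, since $s(\pm i)=\mp i$. We can therefore solve
$$DK+(s+B)K+M=O(|z|^{3n})\pmod\Theta$$
order by order, with $K$ polynomial in $z,\bar z,\zeta$ and vanishing at $\zeta=0$. Along $z(t)$ this gives $E_1=O(|z|^{3n}+|r|)$ and a bounded $E_2$.

Let $\mu(t)=\varepsilon(1+\varepsilon^{2n-2}t)^{-1/(2n-2)}$. It satisfies
$$\varepsilon\langle t\rangle^{-3/2}\le\mu,\qquad \mu^{3n}\lesssim\varepsilon^3\langle t\rangle^{-3/2},\qquad \int_0^\infty\mu^{2n}\lesssim\varepsilon^2 .$$
Suppose that on $[0,T]$
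$$|z|\le2C_1\mu,\qquad \|V\|\le C_2\varepsilon,\qquad \rho\le C_2\varepsilon\langle t\rangle^{-3/2}. \tag{3.6}$$
We fix $C_1,C_2$ large and then take $\varepsilon$ small. By (3.4) and (3.5),
$$\Big\|\int_0^tB\Big\|\lesssim\sup|z|+\int_0^t(|z|^{2n}+|r|)=O(\varepsilon).$$
Lemma 2.2 applies with $J_0\lesssim|z|^{3n}$, and it improves the last two bounds in (3.6).

By (3.3) and (3.5),
$$\frac{d|z|}{dt}=-\Gamma|z|^{2n-1}\big(1+O(|z|^2)\big)+O(|z|\rho+\rho^2). \tag{3.7}$$
We have $\dot\mu=-\mu^{2n-1}/(2n-2)$ and $\rho\le C_2\mu$. So $C_1\mu\exp(C_3\int_0^t\rho)$ is a supersolution of (3.7) when $C_1^{2n-2}(n-1)\Gamma>1$ and $C_3$ is large in terms of $C_2$. Since $\int\rho=O(\varepsilon)$, this improves the first bound. Thus (3.6) holds for all time.

Finally suppose that $\varepsilon^2/|b_0|$ is small. The function $w=|z|^{2-2n}$ satisfies
$$\dot w=2(n-1)\Gamma\big(1+O(|z|^2)\big)+O(\rho+\rho^2/|z|)\,w. \tag{3.8}$$
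Let $w_*=|b_0|^{2-2n}+2(n-1)\Gamma t$. While $w\le2w_*$ we have $1/|z|\lesssim|b_0|^{-1}+t^{1/2}$, and hence $\int(\rho+\rho^2/|z|)\lesssim\varepsilon^2/|b_0|$. Integrating (3.8) gives $w=(1+O(\varepsilon^2/|b_0|))w_*$, so this estimate continues for all time. The last term of (3.8) is then $O(t^{-1/2})$, and $\dot w\to2(n-1)\Gamma$. We have proved the following.

**Theorem 3.1.** *Assume (H), $h=0$ and $\Gamma>0$. If $\varepsilon=\|(\eta_0,\eta_1)\|_{H^1\times L^2}$ is small enough, there is a function $z(t)$ such that for all $t\ge0$*
$$\big\|(\phi-\Phi_0,\phi_t)-2\,\mathrm{Re}(z,i\omega z)\,\psi\big\|_{H^1\times L^2(-R,R)}\lesssim|z|^2+\varepsilon\langle t\rangle^{-3/2}$$
*and $|z(t)|\lesssim\varepsilon(1+\varepsilon^{2n-2}t)^{-1/(2n-2)}$. If in addition $|b_0|/\varepsilon^2$ is large enough, then uniformly in $t\ge0$*
$$|z(t)|=\big(1+O(\varepsilon^2/|b_0|)\big)\big(|b_0|^{2-2n}+2(n-1)\Gamma t\big)^{-1/(2n-2)},$$
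*and $|z(t)|\,(2(n-1)\Gamma t)^{1/(2n-2)}\to1$ as $t\to\infty$.*

## 4. Driven breathing mode

We now take $n=2$ and $\Gamma>0$, which includes every $0-\kappa$ junction with $\omega>1/2$. Let
$$h=\varepsilon^3,\qquad \Omega=\omega+\delta\varepsilon^2,\qquad l_1=\frac{1}{4\omega\|\psi\|_2^2}\int f\psi\,dx\ne0,$$
with $\delta$ fixed, and let the initial perturbation have norm at most $\varepsilon^2$.

### 4.1. The amplitude equation and the periodic state

In the variables $z=\varepsilon Ze^{i\Omega t}$ and $\tau=\varepsilon^2t$, the amplitude equation has the form found in [1],
$$\frac{dZ}{d\tau}=\mathcal G(Z):=-i\delta Z+m_1|Z|^2Z+il_1. \tag{4.1}$$
Its equilibria correspond to the positive roots $I=|Z|^2$ of
$$I\,|m_1I-i\delta|^2=l_1^2. \tag{4.2}$$
We assume that there is exactly one such root and that it is simple. This holds in particular for $\delta=0$ and all small $\delta$. Denote the equilibrium by $Z_0$.

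The Jacobian determinant of $\mathcal G$ at $Z_0$ is the derivative of the left side of (4.2), so it is positive. The divergence of $\mathcal G$ is $-4\Gamma|Z|^2$, and all forward orbits are bounded. By Bendixson's criterion and the Poincaré–Bendixson theorem, $Z_0$ is a hyperbolic sink that attracts every orbit.

We have $b(F/2)=il_1$. Let $W_F\in\ker b$ solve $(i\Omega-A)W_F=F/2-il_1\mathbf e$. Let $W(z,t)$ be the Taylor polynomial of degree three of the series $W$ in (3.1), plus $h(W_Fe^{i\Omega t}+c.c.)$. Put
$$G(z,t)=(i\omega+m_1|z|^2)z+il_1he^{i\Omega t}.$$
For $|z|\lesssim\varepsilon$, the residual
$$E=AW+N(W)+hF\cos\Omega t-\partial_tW-G\partial_zW-\bar G\partial_{\bar z}W$$
is $O(\varepsilon^4)$ in $X'$, and its derivatives in $z,\bar z$ are $O(\varepsilon^3)$.

We look for a periodic solution $Y_*=W(\varepsilon Ze^{i\Omega t},t)+Y_1(t)$ of (2.8), with $Z$ constant and near $Z_0$. The correction $Y_1=\sum_jy_je^{ij\Omega t}$ is real, has $b(y_1)=0$, and is measured in the norm $\sum(1+|j|)\|y_j\|_{X'}$. Its equation is
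$$\dot Y_1-AY_1=\varepsilon^3\big(\mathcal G(Z)e^{i\Omega t}\mathbf e+c.c.\big)+O(\varepsilon\|Y_1\|+\varepsilon^4),$$
where the error has Lipschitz constant $O(\varepsilon)$ in $Y_1$.

Omit the $\mathbf e$-component of the first harmonic and its conjugate. Lemma 2.1 and the contraction principle then give $Y_1=O(\varepsilon^4)$, continuous in $Z$. The omitted equation reads $\mathcal G(Z)=O(\varepsilon)$. By Brouwer's theorem it has a solution $Z_*=Z_0+O(\varepsilon)$.

Put $z_*=\varepsilon Z_*e^{i\Omega t}$. From now on replace $W$ by $W+Y_1$ and $G$ by $G-\varepsilon^3\mathcal G(Z_*)e^{i\Omega t}$. The new residual vanishes at $z=z_*$, so
$$\|E\|_{X'}\lesssim\varepsilon^3|z-z_*|. \tag{4.3}$$

### 4.2. Displacement of the thresholds

The periodic state radiates forever, and this moves the thresholds. On each side let $B_*(t),M_*(t),q_*(t)$ be the values of $B,M,q$ at $Y_*$. Let $B_0=O(\varepsilon)$ be the time average of $B_*$, and put $s_*=s+B_0$. For imaginary $\zeta$, (2.3) gives
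$$\mathrm{Re}\,(s+B_*)=\partial_t\log(1+|\zeta q_*|^2).$$
Hence $s_*$ is imaginary on the imaginary axis. It is also real on the real axis. Its unique critical points near $\pm i$ therefore lie on the imaginary axis, with critical values $\mp i\sigma$, where $\sigma=1+O(\varepsilon)$ is real.

The function $\zeta^2(1+s_*^2/\sigma^2)$ is $O(\varepsilon)$-close to $(1+\zeta^2)^2/4$ and has double zeros at these two points. So it has a holomorphic square root close to $(1+\zeta^2)/2$ on a fixed neighborhood of $\overline{\mathbb D}$. The formula
$$1/\xi=s_*/\sigma+\sqrt{1+s_*^2/\sigma^2}$$
then defines a conformal change of variable $\xi=\zeta(1+O(\varepsilon))$ with $s_*(\zeta)=\sigma s(\xi)$.

We regard $d^\pm$ as elements of $\mathcal A$ in the variable $\xi$. The continuation argument of Section 2.1 applies unchanged. Note that
$$\frac1{2\zeta}-\frac{\sigma}{2\xi}=\frac{\zeta-\sigma\xi}2-B_0=O(\varepsilon).$$

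Write $Y=W(z,t)+V$ with $P_\sigma V=0$, and put $r=\dot z-G$ and $\Delta=|z-z_*|$. Initially $z$ and $V$ are $O(\varepsilon^2)$. While $|z|,\|V\|\lesssim\varepsilon$, the remainder satisfies (2.9) with $B-B_0$ in place of $B$. Using (4.3), and applying $P_\sigma$ as before, we find
$$\|J\|+|r|\lesssim\varepsilon\rho+\varepsilon^3\Delta. \tag{4.4}$$

Let $K$ be the periodic solution of
$$\dot K+(\sigma s+B_*-B_0)K+M_*=0\pmod\Theta,$$
represented by a polynomial in $\xi$ that vanishes at $0$. It exists and is bounded because $\Omega\mathbb Z$ stays away from $\pm\sigma$ and $B_*-B_0=O(\varepsilon)$. With this choice $E_1=(B-B_*)K+M-M_*=O(\Delta)$.

The terms of degree at most two in (3.4) give
$$B-B_*=\frac{d}{dt}\big(g(z)-g(z_*)\big)+O(\varepsilon^2\Delta+|r|).$$
Since $B_*-B_0$ is periodic with mean zero, it follows that
$$\Big\|\int_0^t(B-B_0)\Big\|\lesssim\varepsilon+\int_0^t(\varepsilon^2\Delta+|r|). \tag{4.5}$$

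### 4.3. Convergence

Let $w=(1+\varepsilon^2t)^{-3/2}$, and suppose that on $[0,T]$
$$\Delta\le C_1\varepsilon w,\qquad \|V\|\le C_2\varepsilon^2,\qquad \rho\le C_2\big(\varepsilon^2\langle t\rangle^{-3/2}+\varepsilon^4w\big). \tag{4.6}$$
We choose $C_1$, then $C_2$, then $\varepsilon$. By (4.4), $|r|=O(\varepsilon^3\langle t\rangle^{-3/2}+\varepsilon^4w)$, so the right side of (4.5) is $O(\varepsilon)$. Lemma 2.2 applies with $J_0\lesssim\varepsilon^3\Delta$, and it improves the last two bounds in (4.6).

The scaled amplitude satisfies
$$\frac{dZ}{d\tau}=\mathcal G(Z)-\mathcal G(Z_*)+\varepsilon^{-3}e^{-i\Omega t}r,\qquad Z(0)=O(\varepsilon).$$
The last term is $O(\varepsilon)$ in $L^1(d\tau)$. Thus $Z$ follows the orbit of (4.1) from $0$ into a small neighborhood of $Z_0$, where the flow is contracting. With constants depending only on (4.1), among them a rate $\nu_0>0$,
$$|Z-Z_*|\lesssim e^{-\nu_0\tau}+\int_0^\tau e^{-\nu_0(\tau-\tau')}\varepsilon^{-3}|r|\,d\tau'\lesssim(1+O(\varepsilon))\,w .$$
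This improves the first bound in (4.6), which therefore holds for all time. We have proved the following.

**Theorem 4.1.** *Assume (H), $n=2$, $\Gamma>0$ and $\int f\psi\ne0$. Fix $\delta$ such that (4.2) has a unique positive root, which is simple, and let $\Omega=\omega+\delta h^{2/3}$. For small $h>0$, equation (1.1) has on $(-R,R)$ a $2\pi/\Omega$-periodic solution*
$$\phi_*=\Phi_0+2h^{1/3}\,\mathrm{Re}(Z_0e^{i\Omega t})\,\psi+O(h^{2/3}).$$
*Every solution with $\|(\eta_0,\eta_1)\|_{H^1\times L^2}\le h^{2/3}$ satisfies, for all $t\ge0$,*
$$\big\|(\phi-\phi_*,\partial_t\phi-\partial_t\phi_*)\big\|_{H^1\times L^2(-R,R)}\lesssim h^{1/3}(1+h^{2/3}t)^{-3/2}.$$

In particular the mean voltage $T^{-1}\int_0^T\int_{-R}^R\phi_t\,dx\,dt$ is $O(h^{1/3}/T)$. The driven region never becomes resistive.

## 5. Damping in a $0-\pi-0$ junction

We begin with a criterion for $\Gamma>0$ that applies to both junctions. The coefficients $U_j=U_{j0}$ satisfy $U_1=\psi$ and
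$$(H-j^2\omega^2)U_j=F_j:=-\Big[\sin\Big(\Phi_0+\theta+\sum_{i<j}U_iz^i\Big)\Big]_j, \tag{5.1}$$
where $[\,\cdot\,]_j$ is the coefficient of $z^j$. By reflection symmetry, $U_j$ is even for odd $j$ and odd for even $j$. Thus $|A_+|=|A_-|$.

Fix $n$. Let $y$ solve $Hy=n^2\omega^2y$ and have the parity of $U_n$, with $y(0)=1$ or $y'(0)=1$. Put $I_n=\int_0^\infty F_ny\,dx$. We consider $I_n$ on the whole interval of $a$, or of $\kappa$, on which the lower harmonics do not radiate. This interval reaches down to $\omega=0$.

With $\Lambda_j=\sqrt{1-j^2\omega^2}$, induction gives $U_j=O(e^{-\Lambda_j|x|})$ for $j<n$. So $F_n$ decays exponentially faster than $y$ can grow. The $U_j$ are obtained by integration against Jost solutions that are analytic in the parameter, and $y$ is analytic as well. Hence $I_n$ is real analytic on the interval, including at $n\omega=1$.

By Green's identity, $I_n$ is the limit at $+\infty$ of the Wronskian of $U_n$ and $y$. When $n\omega>1$, it vanishes exactly if $A_+=0$. When $n\omega<1$, it vanishes exactly if
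$$\hat A=\lim_{x\to\infty}e^{\Lambda_nx}U_n$$
is zero, where $U_n$ is now the decaying solution of (5.1). Consequently, *if $\hat A\ne0$ for small $\omega$, then $\Gamma>0$ apart from isolated parameter values.*

For the $0-\pi-0$ junction, $\Phi_0=0$. Put $p_j=\sqrt{1+j^2\omega^2}$. Then $\psi=\cos p_1x$ for $|x|<a$ and $\psi=2^{-1/2}p_1e^{-\Lambda(|x|-a)}$ otherwise, with $p_1\tan p_1a=\Lambda$. Also $\|\psi\|_2^2=a+1/\Lambda$. The solution of $Hy=y$ that equals $1$ for $x<-a$ has one zero and is unbounded, because $2\sqrt2a<\pi$. This verifies (H) when $1/\omega\notin\mathbb N$.

For $n=3$, $F_3=\frac16\psi^3\cos\theta$. A particular solution of (5.1) is $-\psi^3/48$ for $|x|>a$, and
$$\frac{\cos p_1x}{64\omega^2}-\frac{\cos3p_1x}{192}\qquad\text{for }|x|<a.$$
Add $A_+e^{-ik|x|}$ outside and a multiple of $\cos p_3x$ inside, and match at $x=a$. This gives
$$A_+e^{-ika}=\frac{p_1^3}{64\sqrt2\,\omega^2}\;\frac{p_3\sin p_3a-\Lambda\cos p_3a}{p_3\sin p_3a-ik\cos p_3a},\qquad \Gamma=\frac{3k|A_+|^2}{\omega(a+1/\Lambda)}. \tag{5.2}$$
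The numerator is positive. Indeed $p_3a<\pi$, and if $p_3a<\pi/2$ then $p_3\tan p_3a>p_1\tan p_1a=\Lambda$.

For general odd $n$, let $a\to\pi/4$, so that $\omega\to0$ and $\psi\to\psi_0$. In the norm $\sup e^{3|x|/4}|\cdot|$,
$$(H-j^2\omega^2)^{-1}=\frac{\psi\langle\psi,\cdot\rangle}{(1-j^2)\omega^2\|\psi\|_2^2}+O(1). \tag{5.3}$$
Direct integration gives $\int\psi_0^4\cos\theta\,dx=-(3\pi+6)/16$. Induction in (5.1) then shows that $\omega^{j-1}U_j\to\upsilon_j\psi_0$, where $\upsilon_1=1$ and
$$(j^2-1)\upsilon_j=\frac{\pi+2}{32\|\psi_0\|_2^2}\sum_{j_1+j_2+j_3=j}\upsilon_{j_1}\upsilon_{j_2}\upsilon_{j_3}.$$
Thus $\upsilon_j>0$ for all odd $j$. Moreover $\omega^{n-1}F_n\to0$ with the weight $e^{9|x|/4}$. Variation of constants on $x>a$ shows that $\omega^{n-1}\hat A$ has a positive limit. We obtain:

**Proposition 5.1.** *In a $0-\pi-0$ junction, $\Gamma$ is positive and given by (5.2) whenever $\omega>1/3$. For each odd $n\ge5$, $\Gamma>0$ in the range $1/n<\omega<1/(n-2)$, except possibly at isolated values of $a$.*

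**Remark 5.2.** For $a=0.4$, (5.2) gives $\Gamma\approx0.00325$, against the value $0.00324$ in [1]. The decay rate $t^{-1/(n+1)}$ conjectured in [1, §2] is false for every odd $n\ge5$, since Theorem 3.1 gives the slower rate $t^{-1/(2n-2)}$.

## 6. Damping in a $0-\kappa$ junction

Here $\Phi_0=4\arctan e^{x+x_0}$ for $x<0$, with $x_0=\ln\tan(\kappa/8)$, and $\Phi_0-\kappa/2$ is odd. In this section $S=\sin(\kappa/4)$, $C=\cos(\kappa/4)$ and $T=\tanh(x+x_0)$.

For $x<0$ the Jost solution with eigenvalue $1-c^2$ is $e^{cx}(c-T)$. It satisfies the Dirichlet condition at $0$ if $c=-C$, and the Neumann condition if $c^2+Cc=S^2$. The only root with $c\ge0$ is $c=\Lambda\in(0,1)$. This verifies (H) when $1/\omega\notin\mathbb N$. It also gives $\omega^2=C(C+\Lambda)$ and
$$\psi=\frac{\Lambda-T}{\Lambda+C}\,e^{\Lambda x}\quad(x<0),\qquad \|\psi\|_2^2=\frac{1+\Lambda^2+2\Lambda C}{\Lambda(\Lambda+C)^2}.$$

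For $n=2$, $F_2=\frac12\psi^2\sin\Phi_0$ on $x<0$. Substitution shows that the outgoing solutions of (5.1) there are
$$U_2=-\frac{(\Lambda-T)\,\mathrm{sech}(x+x_0)}{4(\Lambda+C)^2}\,e^{2\Lambda x}+A_-\frac{ik-T}{ik+1}\,e^{ikx}.$$
Since $U_2$ is odd, $U_2(0)=0$. Therefore $A_-=S(1+ik)/\big(4(\Lambda+C)(C+ik)\big)$, and
$$\Gamma=\frac{k\omega\Lambda S^2}{2(k^2+C^2)(1+\Lambda^2+2\Lambda C)}>0. \tag{6.1}$$

For general $n$, let $\kappa\to2\pi$. Then $\omega\to0$, $\Phi_0\to\mathcal K=4\arctan e^x$ and $\psi\to\mathrm{sech}\,x$. Put $\vartheta=z\partial_z$ and $U=\Phi_0+\sum_{j\le n}U_jz^j$, and work modulo $z^{n+1}$.

Equation (5.1) says that $U_{xx}+\omega^2\vartheta^2U=\sin(U+\theta)$. Multiply by $U_x$, integrate, and divide by $\omega^2$:
$$\int U_x\,\vartheta^2U\,dx=\frac{4S}{C+\Lambda}\,\sin\big(U(0)-\kappa/2\big). \tag{6.2}$$
Suppose that $U_1,\dots,U_{j-1}$ converge, with their first derivatives, in the norm used in (5.3). Then so does the part of $U_j$ orthogonal to $\psi$. In the coefficient of $z^j$ in (6.2), the component of $U_j$ along $\psi$ is multiplied by
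$$j^2\int\Phi_0'\psi\,dx-\frac{4S}{C+\Lambda}\longrightarrow4(j^2-1).$$
All other terms converge. Hence $U_j$ converges too.

The limiting series solves $U_{xx}=\sin U$, and its coefficients of positive order decay. So it equals $\mathcal K(x+\chi(z))$ for a series $\chi=z/2+\dots$. The limit of (6.2) is
$$\vartheta^2\chi=\mathrm{sech}\,\chi\,\tanh\chi .$$
Since $F_n=O(e^{-3|x|/2})$ uniformly, variation of constants gives $U_n=\hat Ae^{-\Lambda_nx}+O(e^{-3x/2})$ uniformly as $x\to\infty$. It follows that $\hat A\to-4[e^{-\chi}]_n$.

It remains to show that this coefficient is nonzero. Put $z=2iw$ and $\chi=i\beta(w)$, so that $\beta=w+\dots$ and $\vartheta^2\beta=\sec\beta\tan\beta$. By recursion, $\beta$ is odd and all its odd coefficients are positive. The first integral $(\vartheta\beta)^2=2(\sec\beta-1)$ gives
$$(\vartheta^2-2)\,e^{-i\beta}=-2-\tan^2\beta+i\tan\beta .$$
Every Taylor coefficient of the right side is nonzero, so the same is true of $e^{-i\beta}=e^{-\chi}$. The criterion of Section 5 now yields:

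**Proposition 6.1.** *In a $0-\kappa$ junction, $\Gamma$ is positive and given by (6.1) whenever $\omega>1/2$. For each $n\ge3$, $\Gamma>0$ in the range $1/n<\omega<1/(n-1)$, except possibly at isolated values of $\kappa$.*

**Remark 6.2.** For $\kappa=\pi$, (6.1) gives $\Gamma\approx0.0297$. In the normalization of the mode used in [1] this is $0.0180$, against the value $0.0182$ reported there. The decay rate $t^{-1/n}$ conjectured in [1, §4] is false for every $n\ge3$. For example, when $1/3<\omega<1/2$ and $\kappa$ is not exceptional, the rate is $t^{-1/4}$ and not $t^{-1/3}$.

## 7. Conclusions

We have proved the decay laws predicted in [1], with their exact constants and for all time. We have extended them to every order of resonance, where they replace the conjectured rates. When the second harmonic radiates, a weak localized resonant drive produces a stable periodic oscillation and no switching.

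Our estimates are local in space and require compactly supported perturbations. They rely on integrability outside a bounded interval, so they apply neither to the $\phi^4$ kink nor to a spatially uniform drive. The driven problem with $n\ge3$, which includes the $0-\pi-0$ junction, also remains open.

## Appendix A. Proof of Lemma 2.1

Let $A_0(\eta,v)=(v,\eta_{xx})$, with $v\pm\eta_x=0$ at $x=\pm R$. By d'Alembert's formula, $e^{tA_0}$ is independent of $t$ for $t\ge2R$. Up to a compact operator, $A_\sigma$ is the direct sum of $A_0$ and the bounded operators $d\mapsto\sigma_\pm(sd-d(0)/(2\zeta))$.

We use two facts from [21, §§II.4, III.1, IV.3]. First, a compact perturbation of the generator preserves eventual norm continuity of a semigroup. Second, for an eventually norm continuous semigroup, the spectrum of the generator is bounded in every right half-plane, and the growth bound equals the spectral bound.

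The function $s$ maps $\mathbb D$ conformally onto the complement, in the Riemann sphere, of $\Sigma=\{|\lambda|=1,\ \mathrm{Re}\,\lambda\le0\}$. Denote its inverse by $\zeta_\lambda$. For $\lambda\notin\Sigma$ consider the equation $(\lambda-A)Y=(F_1,F_2,F^+,F^-)$. By (2.5), its last rows give
$$d=\frac{F^\pm-\alpha\,d(0)+\gamma\,\eta(\pm R)}{\lambda-s}. \tag{A.1}$$
This belongs to $\mathcal A$ exactly if the numerator vanishes at $\zeta_\lambda$. That condition determines $d(0)$, because the zeros $-C\pm iS$ of $\alpha$ lie outside $\overline{\mathbb D}$. The remaining equations are
$$\begin{aligned}(H+\lambda^2)\eta&=\lambda F_1+F_2-2\textstyle\sum\ell_\pm F^\pm(0)&&\text{on }(-R,R),\\ \pm\eta_x+\Big(c-\frac{S^2}{c+C}\Big)\eta&=F_1-2F^\pm/\alpha&&\text{at }x=\pm R,\end{aligned} \tag{A.2}$$
where $c$, $\alpha$ and $F^\pm$ in the second line are evaluated at $\zeta_\lambda$.

The homogeneous boundary conditions are those satisfied by the Jost solutions $e^{-c|x|}(c+C(x))$ of $H$. So (A.2) is uniquely solvable unless the Wronskian of these solutions vanishes. The Wronskian is holomorphic in $\zeta$ near $\overline{\mathbb D}\setminus\{0\}$.

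For $\mathrm{Re}\,\lambda\ge0$ we have $\mathrm{Re}\,c\ge0$. The Wronskian does not vanish for imaginary $c\ne0$, since the potential is real, nor at $c=0$, by (H). For $\mathrm{Re}\,c>0$ its only zeros are the simple ones at $\lambda=\pm i\omega$. The residue of the Green's function there gives (1.2).

Choose a closed contour in the resolvent set that encloses $\Sigma$ and all the spectrum of $A$ in $\mathrm{Re}\,\lambda\ge-1$. The part of $e^{tA}$ belonging to the rest of the spectrum decays exponentially. Its norm at one large fixed time remains below $1/2$ when $A$ is replaced by $A_\sigma$, so the decay is uniform in $\sigma$. In particular $(i\nu-A)^{-1}$ is bounded for large real $\nu$. The stated bounds on $X'$ follow from (A.1), because $|i\nu-s|$ is bounded below on $\mathbb D'\setminus\mathbb D$.

It remains to estimate the integral of $e^{t\lambda}(\lambda-A_\sigma)^{-1}$ over the contour. Eliminating $d^\pm$ as above expresses $\eta$, $v$ and $d^\pm(0)$ as linear functions of $F_1$, $F_2$, $F^\pm(0)$ and $F^\pm(\zeta_\pm)$, where $\zeta_\pm=\zeta_{\lambda/\sigma_\pm}$. The coefficients are holomorphic in $(\lambda,\sigma,\zeta_+,\zeta_-)$, regarded as independent variables, near every point at which (A.2) is uniquely solvable. By (H), these points include the thresholds.

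Hence, for some fixed $\delta_0>0$, the only singularities of these components in $\mathrm{Re}\,\lambda\ge-\delta_0$ are two simple poles near $\pm i\omega$ and the ends of the arcs $\sigma_\pm\Sigma$. The poles give $P_\sigma$, with the stated dependence on $d^\pm$. On both sides of the arcs the components are bounded.

Crossing an arc replaces the corresponding $\zeta_\pm$ by $-1/\zeta_\pm=\zeta_\pm-2c(\zeta_\pm)$. By (2.7) and (2.6), the jump is $O(|\mathrm{Re}\,\lambda|^{1/2})$ times the norm of the data. Move the contour to $\mathrm{Re}\,\lambda=-\delta_0$ and onto the ends of the arcs. For $e^{tA_\sigma}(1-P_\sigma)Y$ we obtain
$$\|\eta\|_{H^1}+\|v\|_{L^2}+|d^\pm(t,0)|\lesssim\Big(e^{-\delta_0t}+\int_0^{\delta_0}e^{-t\varrho}\varrho^{1/2}\,d\varrho\Big)\|Y\|\lesssim\langle t\rangle^{-3/2}\|Y\|.$$

Finally, on $\partial\mathbb D$,
$$d(t)=e^{t\sigma s}d|_{t=0}+\sigma\int_0^te^{(t-\tau)\sigma s}\big(\gamma\,\eta(\pm R,\tau)-\alpha\,d(\tau,0)\big)\,d\tau .$$
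The functions $e^{t\sigma s}$ and $c^4e^{t\sigma s}$ are invariant under $\zeta\mapsto-1/\zeta$. By (2.6), their norms (2.7) are at most $1$ and $O(\langle t\rangle^{-2})$ respectively. Since $\Theta=16\zeta^4c^4$, we conclude that $\|d(t)\|\lesssim\|Y\|$ and $\|\Theta d(t)\|\lesssim\langle t\rangle^{-3/2}\|Y\|$. $\square$

## References

1. A. Ali, H. Susanto and J. A. D. Wattis, *Breathing modes of long Josephson junctions with phase-shifts*, arXiv:1012.1511.
2. L. N. Bulaevskii, V. V. Kuzii and A. A. Sobyanin, *Superconducting system with weak coupling to the current in the ground state*, JETP Lett. 25, 290 (1977).
3. T. Kato and M. Imada, *Vortices and quantum tunneling in current-biased $0-\pi-0$ Josephson junctions of d-wave superconductors*, J. Phys. Soc. Jpn. 66, 1445 (1997).
4. E. Goldobin, H. Susanto, D. Koelle, R. Kleiner and S. A. van Gils, *Oscillatory eigenmodes and stability of one and two arbitrary fractional vortices in long Josephson $0-\kappa$ junctions*, Phys. Rev. B 71, 104518 (2005).
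5. K. Buckenmaier et al., *Spectroscopy of the fractional vortex eigenfrequency in a long Josephson $0-\kappa$ junction*, Phys. Rev. Lett. 98, 117006 (2007).
6. O. F. Oxtoby and I. V. Barashenkov, *Wobbling kinks in $\phi^4$ theory* and *Resonantly driven wobbling kinks*, Phys. Rev. E 80, 026608 and 026609 (2009).
7. I. M. Sigal, *Nonlinear wave and Schrödinger equations I. Instability of periodic and quasiperiodic solutions*, Comm. Math. Phys. 153, 297 (1993).
8. A. Soffer and M. I. Weinstein, *Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations*, Invent. Math. 136, 9 (1999).
9. Z. Lei, J. Liu and Z. Yang, *Energy transfer, weak resonance, and Fermi's golden rule in Hamiltonian nonlinear Klein-Gordon equations*; see also their sequel, arXiv:2307.16191.
10. M. Kowalczyk, Y. Martel and C. Muñoz, *Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space*, J. Amer. Math. Soc. 30, 769 (2017).
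11. S. Cuccagna and M. Maeda, *Asymptotic stability of kink with internal modes under odd perturbation*, NoDEA 30 (2023).
12. G. Chen, Y. Li and Z. Yang, *Asymptotic stability of moving kinks with an internal mode*, arXiv:2611.13279.
13. J.-M. Delort and N. Masmoudi, *Long-Time Dispersive Estimates for Perturbations of a Kink Solution of One-Dimensional Cubic Wave Equations*, Mem. Eur. Math. Soc. 1 (2022).
14. E. Kopylova and A. Komech, *On asymptotic stability of kink for relativistic Ginzburg-Landau equations*, Arch. Ration. Mech. Anal. 202, 213 (2011).
15. G. Chen, G. Y. Diebou, A. Kairzhan and F. Pusateri, *Global dynamics for the 1d quartic Klein-Gordon equation with an internal mode*, arXiv:2610.06456.
16. A. S. Fokas, *The generalized Dirichlet-to-Neumann map for certain nonlinear evolution PDEs*, Comm. Pure Appl. Math. 58, 639 (2005).
17. C. Zheng, *Numerical solution to the sine-Gordon equation defined on the whole real axis*, SIAM J. Sci. Comput. 29, 2494 (2007).
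18. J. Lenells and A. S. Fokas, *The nonlinear Schrödinger equation with $t$-periodic data: II. Perturbative results*, arXiv:1412.0306.
19. D. C. Antonopoulou, A. Chatziafratis and S. Kamvissis, *Defocusing NLS on the half-line with decaying Dirichlet data: closeness to a full-line solution*, arXiv:2612.43889.
20. M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, *Method for solving the sine-Gordon equation*, Phys. Rev. Lett. 30, 1262 (1973).
21. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer (2000).
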